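\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\galg}{\mathfrak g}
\newcommand{\kalg}{\mathfrak k}
\newcommand{\palg}{\mathfrak p}
\newcommand{\qalg}{\mathfrak q}
\newcommand{\calg}{\mathfrak c}
\newcommand{\halg}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
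\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Steady Generalized Solitons with Generic Holonomy]
{Compact Steady Generalized Ricci Solitons with Generic Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct compact simply connected steady generalized Ricci solitons
whose two Bismut connections have holonomy $\SO(n)$.  They exist on
$S^3\times S^3$ and in every dimension $n\geq14$, and they have no Killing
fields.  They bifurcate from a family of biquotients, on which the
linearized soliton operator is a difference of two Casimir operators.
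\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Under the generalized Ricci flow, a Riemannian metric $g$ and a closed
three-form $H$ evolve by
\begin{equation*}
 \frac{\partial g}{\partial t}=-2\Ric+\frac12H^2,
 \qquad
 \frac{\partial H}{\partial t}=-dd^*H,
\end{equation*}
where $H^2(X,Y)=\sum_{k,l}H(X,e_k,e_l)H(Y,e_k,e_l)$ in an orthonormal frame;
see \cite{GFS2021} for an introduction.  On a compact manifold, the fixed
points of the flow modulo diffeomorphisms are the \emph{steady solitons}
\cite{OSW2006}, that is, the solutions $(g,H,f)$ of
\begin{equation}\label{eq:soliton}
 \Ric-\frac14H^2+\nabla^2f=0,
 \qquad
 d^*H+\iota_{\nabla f}H=0.
\end{equation}
The second equation says that the torsion $H$ is harmonic for the measure
$e^{-f}dV_g$.  These solitons are the Ricci-flat spaces of generalized
geometry.  The role of the Levi-Civita connection is played by the two
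\emph{Bismut connections} $\nabla^\pm$, the metric connections with torsion
$\pm H$.

Solitons with harmonic torsion have been studied mainly through symmetry or
special holonomy.  Fusi, Lafuente and Stanfield \cite{FLS2024} introduced
algebraic solitons on Lie groups.  Chen, Chen and Zhu \cite{CCZ2026a} proved
that their torsion is harmonic in the nilpotent case, and this was extended
in \cite{FLS2026,CCZ2026b}.  Compact steady solitons with $H\neq0$ include
the compact semisimple Lie groups, the homogeneous spaces of
Podest\`a--Raffero \cite{PR2023} and Lauret--Will \cite{LW2023}, the
pluriclosed solitons of Streets and Streets--Ustinovskiy
\cite{Streets2019,SU2021}, and the backgrounds of asymmetrically gauged WZW
models \cite{QS2003,SV2020}.  To our knowledge, every compact example found so
far has continuous symmetries or reduced Bismut holonomy.

For $H=0$, the compact solutions of \eqref{eq:soliton} are the Ricci-flat
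manifolds, and it is a classical question whether such a manifold can have
holonomy $\SO(n)$; see \cite{Besse1987}.  We answer the corresponding
question for solitons with torsion.

\begin{theorem}\label{thm:main}
Let $M^n=S^3\times S^3\times G_1\times\cdots\times G_r$, where $r\geq0$ and
each $G_i$ is one of $\SU(2)$, $\SU(3)$ and $\Spin(5)$.  Then $M$ carries a
steady soliton $(g,H,f)$ with $H\neq0$ such that
\begin{equation*}
 \operatorname{Hol}(\nabla^+)=\operatorname{Hol}(\nabla^-)=\SO(n).
\end{equation*}
In particular, compact simply connected steady solitons with generic
holonomy exist for $n=6,9,12$ and for every $n\geq14$.
\end{theorem}

Thus neither connection has a parallel spinor, a parallel almost complex
structure, or a parallel subbundle of $TM$ other than $0$ and $TM$.  The
solitons also have no continuous symmetry.

\begin{corollary}\label{cor:isometries}
The metrics in Theorem~\ref{thm:main} have finite isometry groups.
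\end{corollary}

In Section~\ref{sec:linearization}, we linearize the soliton equation.  In
Section~\ref{sec:biquotients}, we compute the whole spectrum of the
linearized operator on a class of biquotients.  Theorem~\ref{thm:main} is
proved in Section~\ref{sec:bifurcation}, by bifurcation from such a family
with a twisted icosahedral symmetry imposed.  Section~\ref{sec:killing}
contains the proof of Corollary~\ref{cor:isometries} and a closer look at the
six-dimensional example.

\section{Steady solitons and the linearized equation}\label{sec:linearization}

All manifolds are compact and connected.  Define $T$ by
$g(T(X,Y),Z)=H(X,Y,Z)$.  Then $\nabla^\pm=\nabla\pm\frac12T$, and
\begin{equation}\label{eq:transpose}
 \nabla^+_XY-\nabla^-_YX=[X,Y].
\end{equation}
We write $R^\pm(X,Y,Z,W)=g(R^\pm(X,Y)Z,W)$, where
$R^\pm(X,Y)=[\nabla^\pm_X,\nabla^\pm_Y]-\nabla^\pm_{[X,Y]}$.  By Bismut's
identity \cite{Bismut1989}, a three-form $H$ is closed if and only if
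\begin{equation}\label{eq:pair-symmetry}
 R^+(X,Y,Z,W)=R^-(Z,W,X,Y).
\end{equation}
Vector fields and one-forms are identified by the metric, and
$\dv_fX=\dv X-Xf$ is the divergence for the measure $e^{-f}dV_g$.

\subsection{The soliton tensor}

The Ricci tensor of $\nabla^+$ is $\Ric^+=\Ric-\frac14H^2-\frac12d^*H$; see
\cite[Chapter~3]{GFS2021}.  Hence \eqref{eq:soliton} is the vanishing of
\begin{equation*}
 \cS(g,H,f)=\Ric^++\nabla^+df
 =\Ric-\frac14H^2+\nabla^2f-\frac12(d^*H+\iota_{\nabla f}H).
\end{equation*}
Replacing $H$ by $-H$ transposes $\cS$.  The following formula is a form of
the definition of the generalized Ricci tensor in \cite{SV2020}.

\begin{lemma}\label{lem:divergence}
For vector fields $X$ and $Y$,
\begin{equation}\label{eq:divergence}
 \cS(X,Y)=\dv_f(\nabla^+_XY)-X(\dv_fY)-\tr(\nabla^+Y\circ\nabla^-X).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the endomorphism $Z\mapsto\nabla^+_ZY$.  By \eqref{eq:transpose},
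\begin{equation*}
 R^+(Z,X)Y=\nabla^+_Z(\nabla^+_XY)-(\nabla^+_XF)Z-F(\nabla^-_ZX).
\end{equation*}
Since $\tr\nabla^+U=\dv U$ for every vector field $U$, the trace over $Z$
gives \eqref{eq:divergence} for $f=0$.  The terms involving $f$ add up to
$(\nabla^+_Xdf)(Y)$.
\end{proof}

We use the following facts from \cite{OSW2006}; see also
\cite[Chapter~6]{GFS2021}.  The infimum $\lambda(g,H)$ of
\begin{equation*}
 \mathcal F(g,H,f)=\int_M\Bigl(\operatorname{scal}-\frac1{12}|H|^2+|\nabla f|^2\Bigr)e^{-f}dV_g
\end{equation*}
over all $f$ with $\int_Me^{-f}dV_g=1$ is attained by a unique smooth
function $f_0$.  The derivative of $\lambda$ in the direction of the
generalized Ricci flow is $2\int_M|\cS(g,H,f_0)|^2e^{-f_0}dV_g$.

For one-forms $\xi_1$ and $\xi_2$, set
\begin{equation*}
 \cP(\xi_1,\xi_2)(X,Y)=(\nabla^+_X\xi_1)(Y)+(\nabla^-_Y\xi_2)(X).
\end{equation*}
Expanding $\nabla^\pm$ gives
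\begin{equation}\label{eq:gauge}
 \cP(U+\eta,U-\eta)=\cL_Ug+d\eta-\iota_UH.
\end{equation}

\begin{lemma}\label{lem:gauge}
If $dH=0$ and $2\cS(g,H,f)=\cP(\xi_1,\xi_2)$ for some $f$, $\xi_1$ and
$\xi_2$, then $(g,H,f_0)$ is a steady soliton.
\end{lemma}

\begin{proof}
Write $\xi_1=U+\eta$ and $\xi_2=U-\eta$, and let $Z=\nabla f-U$.  By
\eqref{eq:gauge}, we have $-2\Ric+\frac12H^2=\cL_Zg$ and
$-d^*H=\iota_ZH+d\eta$.  Hence $-dd^*H=\cL_ZH$.  Since $\lambda$ is invariant
under diffeomorphisms, its derivative in the direction of the flow vanishes.
Therefore $\cS(g,H,f_0)=0$.
\end{proof}

\subsection{The linearized operator}

Let $(g,H,f)$ be a steady soliton and let $\gamma$ be a covariant two-tensor.
Following Lee \cite{Lee2023,Lee2024}, we let $D$ be the connection which acts
by $\nabla^-$ on the first argument of $\gamma$ and by $\nabla^+$ on the
second, and we set
\begin{equation*}
 L\gamma=D^*D\gamma-2\mathring R\gamma,
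 \qquad
 (\mathring R\gamma)(X,Y)=\sum_{k,l}R^+(e_k,X,Y,e_l)\gamma(e_k,e_l).
\end{equation*}
The adjoint is taken for the measure $e^{-f}dV_g$.  The operator $L$ is
elliptic and self-adjoint.  We also define one-forms $\delta_1\gamma$ and
$\delta_2\gamma$ by
\begin{equation*}
\begin{split}
 (\delta_1\gamma)(Y)&=\dv_f\gamma(\cdot,Y)-\sum_k\gamma(e_k,\nabla^+_{e_k}Y),\\
 (\delta_2\gamma)(X)&=\dv_f\gamma(X,\cdot)-\sum_k\gamma(\nabla^-_{e_k}X,e_k).
\end{split}
\end{equation*}
The next proposition corresponds to Lee's second variation formula for
$\lambda$.  We include a proof in the form needed here.

\begin{proposition}\label{prop:linearization}
Vary the soliton by $\dot g=h$ and $\dot H=d\beta$, keeping $e^{-f}dV_g$
fixed, and set $\gamma=h-\beta$.  Then the variation $A(X,Y)$ of
$\nabla^+_XY$ is given by
\begin{equation}\label{eq:connection-variation}
 2g(A(X,Y),Z)=(\nabla^+_X\gamma)(Z,Y)+(\nabla^-_Y\gamma)(X,Z)-(D_Z\gamma)(X,Y),
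\end{equation}
and
\begin{equation}\label{eq:linearization}
 2\dot\cS=L\gamma+\cP(\delta_1\gamma,\delta_2\gamma).
\end{equation}
\end{proposition}

\begin{proof}
Differentiate $g(\nabla^+_XY,Z)=g(\nabla_XY,Z)+\frac12H(X,Y,Z)$.  The
variation formula for the Levi-Civita connection gives
\begin{equation*}
 2g(A(X,Y),Z)=(\nabla_X\gamma)(Z,Y)+(\nabla_Y\gamma)(X,Z)
 -(\nabla_Z\gamma)(X,Y)-h(T(X,Y),Z).
\end{equation*}
Substituting $\nabla^\pm=\nabla\pm\frac12T$ in the right-hand side of
\eqref{eq:connection-variation} gives the same expression.

For a covariant three-tensor $P$, let
\begin{equation*}
 (\delta P)(X,Y)=\dv_fP(X,Y,\cdot)
 -\sum_kP(\nabla^-_{e_k}X,Y,e_k)-\sum_kP(X,\nabla^+_{e_k}Y,e_k).
\end{equation*}
The operator $\dv_f$ does not vary, and by \eqref{eq:transpose} the variation
of $\nabla^-_YX$ is also $A(X,Y)$.  Thus Lemma~\ref{lem:divergence} gives
$2\dot\cS=\delta P_1+\delta P_2-\delta P_3$, where $P_1+P_2-P_3$ is the
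right-hand side of \eqref{eq:connection-variation}.  We have
$\delta P_3=-D^*D\gamma$.

To compute $\delta P_1$ at a point, assume that $\nabla^+Y=0$ there, and let
$W$ be the vector field $\gamma(\cdot,Y)$.  Using $\cS(X,W)=0$ and
Lemma~\ref{lem:divergence}, we obtain at that point
\begin{equation*}
\begin{split}
 (\delta P_1)(X,Y)
 &=\dv_f(\nabla^+_XW)-\tr(\nabla^+W\circ\nabla^-X)
   -\sum_k\gamma(e_k,\nabla^+_{e_k}\nabla^+_XY)\\
 &=X(\dv_fW)-\sum_k\gamma(e_k,\nabla^+_{e_k}\nabla^+_XY)\\
 &=(\nabla^+_X\delta_1\gamma)(Y)-(\mathring R\gamma)(X,Y).
\end{split}
\end{equation*}
The same computation for $-H$ and the transpose of $\gamma$, together with
\eqref{eq:pair-symmetry}, gives
$(\delta P_2)(X,Y)=(\nabla^-_Y\delta_2\gamma)(X)-(\mathring R\gamma)(X,Y)$.
This proves \eqref{eq:linearization}.
\end{proof}

\section{A Casimir formula on biquotients}\label{sec:biquotients}

Let $G$ be a compact connected Lie group with a bi-invariant metric
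$\langle\cdot,\cdot\rangle$.  Let $K$ be a compact connected Lie group with
two homomorphisms $\epsilon_\pm:K\to G$.  We assume that
\begin{enumerate}
\item the action $k\cdot x=\epsilon_+(k)\,x\,\epsilon_-(k)^{-1}$ of $K$ on $G$ is free;
\item $\epsilon_+$ and $\epsilon_-$ pull $\langle\cdot,\cdot\rangle$ back to the same inner product on $\kalg$.
\end{enumerate}
Let $\pi:G\to M$ be the quotient map.  The soliton on $M$ described below is
the background of an asymmetrically gauged WZW model \cite{QS2003}.  It is an
instance of the reduction of Courant algebroids \cite{BCG2007,SV2020}.  We
give a direct construction, which also provides the formulas needed for the
spectrum.

\subsection{The biquotient solitons}

Set $\palg_\pm=\epsilon_\pm(\kalg)^\perp$.  Choose orthonormal bases
$\{e_a\}$ of $\palg_+$, $\{e_\alpha\}$ of $\palg_-$ and $\{u_i\}$ of $\kalg$,
and let $\rho_i^\pm=\ad(\epsilon_\pm u_i)|_{\palg_\pm}$.  Let $E_a$ and $E_i$
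be the right-invariant fields defined by $e_a$ and $\epsilon_+u_i$.  Let
$\bar E_\alpha$ and $\bar E_i$ be the left-invariant fields defined by
$e_\alpha$ and $\epsilon_-u_i$.  The action of $K$ is generated by
$N_i=E_i-\bar E_i$.  Define
\begin{equation*}
 B_{ij}=\delta_{ij}-\langle E_i,\bar E_j\rangle,
 \qquad
 \sigma^+_i=\langle E_i,\cdot\rangle,
 \qquad
 \sigma^-_i=\langle\bar E_i,\cdot\rangle.
\end{equation*}
The matrix $B+B^t$ is the Gram matrix of the $N_i$, so $B$ is invertible.
The forms
\begin{equation}\label{eq:theta}
 \theta^+=B^{-1}\sigma^+,
 \qquad
 \theta^-=-(B^t)^{-1}\sigma^-
\end{equation}
satisfy $\theta^\pm_i(N_j)=\delta_{ij}$.  Their kernels are the $K$-invariant
distributions $\cH_+=\operatorname{span}\{E_a\}$ and
$\cH_-=\operatorname{span}\{\bar E_\alpha\}$, so they are principal
connections.

A vector field $X$ on $M$ has two horizontal lifts
$X^+=\sum_aX^aE_a$ and $X^-=\sum_\alpha X^\alpha\bar E_\alpha$.  The functions
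$X_+=\sum_aX^ae_a$ and $X_-=\sum_\alpha X^\alpha e_\alpha$ are equivariant,
that is, $N_iX_\pm=\rho_i^\pm X_\pm$.  If $X^+-X^-=\sum_iv_iN_i$, then
$X^+-\sum_iv_iE_i=X^--\sum_iv_i\bar E_i$, and hence $|X^+|=|X^-|$.  We may
therefore define a metric $g$, a function $f$ and two metric connections on
$M$ by
\begin{equation}\label{eq:biquotient-data}
\begin{gathered}
 g(X,X)=|X_+|^2=|X_-|^2,
 \qquad
 e^{-f}dV_g=\pi_*dV_G,\\
 (\nabla^+_XY)_+=X^-(Y_+),
 \qquad
 (\nabla^-_XY)_-=X^+(Y_-).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:biquotient}
The connections $\nabla^\pm$ are the Bismut connections of $g$ and a closed
three-form $H$, and $(g,H,f)$ is a steady soliton.  Moreover,
\begin{equation}\label{eq:curvature}
 R^+(X,Y,Z,W)=-\sum_{i,j}(B^{-1})_{ji}
 \langle\rho^-_jX_-,Y_-\rangle\langle\rho^+_iZ_+,W_+\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Left- and right-invariant fields commute, so
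$[X^-,Y^+]=(\nabla^+_XY)^+-(\nabla^-_YX)^-$.  Projecting to $M$ gives
\eqref{eq:transpose}.  It follows that $\frac12(\nabla^++\nabla^-)$ is the
Levi-Civita connection and that $T=\nabla^+-\nabla^-$ is the torsion of
$\nabla^+$.  Since both connections are metric, $H=g(T(\cdot,\cdot),\cdot)$
is a three-form.

By \eqref{eq:biquotient-data} and equivariance,
\begin{equation*}
\begin{split}
 (R^+(X,Y)Z)_+&=\sum_i\theta^-_i([X^-,Y^-])\,\rho^+_iZ_+,\\
 (R^-(Z,W)X)_-&=\sum_j\theta^+_j([Z^+,W^+])\,\rho^-_jX_-.
\end{split}
\end{equation*}
We have $\sigma_j^-([X^-,Y^-])=\langle\rho^-_jX_-,Y_-\rangle$ and
$\sigma_i^+([Z^+,W^+])=-\langle\rho^+_iZ_+,W_+\rangle$.  By \eqref{eq:theta},
both $R^+(X,Y,Z,W)$ and $R^-(Z,W,X,Y)$ are equal to the right-hand side of
\eqref{eq:curvature}.  Hence $dH=0$.

By the choice of $f$, the function $\dv_fY$ lifts to
$\dv_GY^+=\sum_aE_aY^a$.  Therefore
\begin{equation*}
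\begin{split}
 \dv_f(\nabla^+_XY)&=\sum_{a,\alpha}E_a(X^\alpha\bar E_\alpha Y^a)
 =\sum_{a,\alpha}(E_aX^\alpha)(\bar E_\alpha Y^a)+X^-\Bigl(\sum_aE_aY^a\Bigr)\\
 &=\tr(\nabla^+Y\circ\nabla^-X)+X(\dv_fY).
\end{split}
\end{equation*}
Lemma~\ref{lem:divergence} now gives $\cS=0$.
\end{proof}

\subsection{The spectrum}

We identify a two-tensor $\gamma$ on $M$ with the equivariant function
$G\to\palg_-\otimes\palg_+$ whose components satisfy
$\gamma(X,Y)=\sum\gamma_{\alpha a}X^\alpha Y^a$.  By the Peter--Weyl theorem,
the complexified space of two-tensors is the completion of
\begin{equation}\label{eq:peter-weyl}
 \bigoplus_{V,W}\Hom_K(W,V^*\otimes\palg_+)\otimes\Hom_K(W^*,V\otimes\palg_-).
\end{equation}
Here $V$ and $W$ run over the irreducible representations of $G$ and $K$.
The group $K$ acts on $V^*$ through $\epsilon_+$ and on $V$ through
$\epsilon_-$.  We write $\Cas_G(V)\geq0$ and $\Cas_K(W)\geq0$ for the Casimir
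eigenvalues defined by the given inner products.

\begin{theorem}\label{thm:casimir}
On the summand of \eqref{eq:peter-weyl} indexed by $(V,W)$, the operator $L$
is multiplication by
\begin{equation*}
 \Cas_G(V)-\Cas_K(W).
\end{equation*}
\end{theorem}

\begin{proof}
Equivariance of $\gamma$ means that
\begin{equation*}
 J_i\gamma:=E_i\gamma-\rho_i^+\gamma=\bar E_i\gamma+\rho^-_i\gamma.
\end{equation*}
We regard $J\gamma$, $E\gamma$, $\bar E\gamma$ and $\rho^\pm\gamma$ as column
vectors indexed by $i$, with entries in $\palg_-\otimes\palg_+$, and denote
their inner product by a dot.  Set $\mathsf p=B^{-1}\rho^+\gamma$ and
$\mathsf q=(B^t)^{-1}\rho^-\gamma$.  Then
\begin{equation}\label{eq:E-gamma}
 E\gamma=J\gamma+B\mathsf p,
 \qquad
 \bar E\gamma=J\gamma-B^t\mathsf q.
\end{equation}
By \eqref{eq:biquotient-data} and \eqref{eq:theta}, the pull-back of
$D\gamma$ to $G$ is the one-form
\begin{equation*}
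 \omega=d\gamma-\sum_i\theta^-_i\rho^+_i\gamma-\sum_i\theta^+_i\rho^-_i\gamma
 =d\gamma+\sum_i\sigma^-_i\mathsf p_i-\sum_i\sigma^+_i\mathsf q_i.
\end{equation*}
Since $\langle\sigma^+_i,\sigma^-_j\rangle=\delta_{ij}-B_{ij}$, equation
\eqref{eq:E-gamma} gives $\omega(E_i)=J_i\gamma+\mathsf p_i-\mathsf q_i$ and
\begin{equation*}
\begin{split}
 |\omega|^2&=|d\gamma|^2+|\mathsf p|^2+|\mathsf q|^2
 +2\bar E\gamma\cdot\mathsf p-2E\gamma\cdot\mathsf q
 -2\mathsf q\cdot(\mathsf p-B\mathsf p)\\
 &=|d\gamma|^2-|J\gamma|^2+|J\gamma+\mathsf p-\mathsf q|^2-2\mathsf q\cdot B\mathsf p.
\end{split}
\end{equation*}
The fields $E_a$ and $E_i$ form an orthonormal frame of $G$, and the $E_a$
project to an orthonormal basis of the tangent space of $M$.  Hence
\begin{equation*}
 |D\gamma|^2=|\omega|^2-\sum_i|\omega(E_i)|^2
 =|d\gamma|^2-|J\gamma|^2-2\mathsf q\cdot B\mathsf p.
\end{equation*}
On the other hand, \eqref{eq:curvature} gives
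\begin{equation*}
 \langle\mathring R\gamma,\gamma\rangle
 =-\sum_{i,j}(B^{-1})_{ji}\langle\rho^-_j\gamma,\rho^+_i\gamma\rangle
 =-\mathsf q\cdot B\mathsf p.
\end{equation*}
The terms containing $B$ cancel, and we obtain
\begin{equation}\label{eq:quadratic-form}
 \int_M\langle L\gamma,\gamma\rangle e^{-f}dV_g
 =\int_G\bigl(|d\gamma|^2-|J\gamma|^2\bigr)dV_G.
\end{equation}
The operators $\bar E_i+\rho^-_i$ are skew-adjoint and generate the action of
$\kalg$ on $V\otimes\palg_-$.  Thus the right-hand side of
\eqref{eq:quadratic-form} is the quadratic form of $\Cas_G-\Cas_K$.  This
operator and $L$ are both symmetric on equivariant functions, so they
coincide.
\end{proof}

\begin{remark}
Theorem~\ref{thm:casimir} is a geometric counterpart of the
Goddard--Kent--Olive formula for the conformal weights of a coset model
\cite{GKO1985}.
\end{remark}

\section{Bifurcation and generic holonomy}\label{sec:bifurcation}

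We choose a family of biquotients along which an eigenvalue of $L$ crosses
zero.  A finite symmetry group reduces the kernel to a line, and the solitons
which bifurcate in this direction have generic holonomy.  Breaking continuous
symmetries while keeping a finite group is an idea familiar from the search
for irrational conformal field theories; compare \cite{AB2023}.

\subsection{The family and its symmetries}

Give each $\galg_i$ the negative of its Killing form, denoted by $Q_i$.  Its
Casimir eigenvalues are then rational.

\begin{lemma}\label{lem:finite-groups}
Each $G_i$ has a finite subgroup $\Lambda_i$ acting irreducibly on $\galg_i$,
and a nontrivial irreducible representation $U_i$ with
$\dim U_i^{\Lambda_i}=1$, such that no other irreducible representation has
the same Casimir eigenvalue $c_i$ as $U_i$.
\end{lemma}

\begin{proof}
For $\Spin(d)$ with $d=3$ or $d=5$, let $\Lambda_i$ be the preimage of the
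alternating group $A_{d+1}$, acting on
$\R^d=\{\sum x_k=0\}\subset\R^{d+1}$.  It acts irreducibly on
$\Lambda^2\R^d$.  Let $U_i$ be the space of harmonic cubics, whose invariants
are the multiples of $\sum x_k^3$.  For $d=3$, the Casimir eigenvalue
determines the representation.  For $d=5$, the last assertion holds because
$82=9^2+1^2$ is the only way to write $82$ as a sum of two squares.

For $\SU(3)$, let $\Lambda_i$ be Klein's group $\mathrm{PSL}(2,7)$.  It acts
irreducibly on the adjoint representation and on $\Sym^2\mathbb C^3$, while
$\Sym^3\mathbb C^3$ is a sum of irreducible representations of dimensions $3$
and $7$.  Let $U_i$ have highest weight $(3,3)$.  Since
$\operatorname{End}(\Sym^3\mathbb C^3)=U_i\oplus\operatorname{End}(\Sym^2\mathbb C^3)$,
we have $\dim U_i^{\Lambda_i}=2-1=1$.  The last assertion holds because
$a=b=4$ is the only positive integer solution of $a^2+ab+b^2=48$.
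\end{proof}

Let $V_j$, $j\in\frac12\mathbb Z_{\geq0}$, be the representation of $\SU(2)$
of dimension $2j+1$.  Normalize the invariant inner product $Q$ on
$\mathfrak{su}(2)$ so that the Casimir eigenvalue of $V_j$ is $c(j)=j(j+1)$.
Set $G'=G_1\times\cdots\times G_r$ and
\begin{equation*}
 G=\SU(2)^3\times G',
 \qquad
 K=\SU(2),
 \qquad
 k\cdot(x,y,z,w)=(kxk^{-1},\,ky,\,zk^{-1},\,w).
\end{equation*}
The action is free, and $(x,y,z,w)\mapsto(y^{-1}xy,zy,w)$ identifies the
quotient with $M=S^3\times S^3\times G'$.  For positive numbers
$\kappa,t_1,\ldots,t_r$, give $G$ the metric
\begin{equation*}
 Q\oplus\kappa Q\oplus\kappa Q\oplus t_1^{-1}Q_1\oplus\cdots\oplus t_r^{-1}Q_r.
\end{equation*}
Both pull-backs to $\kalg$ are equal to $(1+\kappa)Q$.  The $t_i$ will be
fixed, and we write $(g_\kappa,H_\kappa,f_\kappa)$ for the soliton of
Proposition~\ref{prop:biquotient} and $L_\kappa$ for its linearized operator.
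These depend smoothly on $\kappa$.

The subgroup $C_+=\{(1,1,z,w)\}$ acts on $M$ by left multiplication, and
$C_-=\{(1,y,1,w)\}$ acts by right multiplication.  Both actions preserve
$\cH_\pm$, and hence the soliton.  Denoting their Lie algebras by
$\calg_\pm$, we have orthogonal decompositions
\begin{equation*}
 \palg_\pm=\qalg_\pm\oplus\calg_\pm,
 \qquad
 \qalg_+=\{(\kappa u,-u,0,0)\},
 \qquad
 \qalg_-=\{(\kappa u,0,-u,0)\}.
\end{equation*}
The group $K$ acts by the adjoint representation on $\qalg_\pm$ and trivially
on $\calg_\pm$.  We identify $\calg_\pm$ with the generating vector fields on
$M$.  These do not depend on $\kappa$, and they are $\nabla^\pm$-parallel by
\eqref{eq:biquotient-data}.  Their orthogonal complement is a
$\nabla^\pm$-parallel subbundle $\mathcal Q_\pm\subset TM$ of rank three.  By
\eqref{eq:curvature}, the operators $R^+(X,Y)$ span $\so(\mathcal Q_+)$ at
each point, and
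\begin{equation}\label{eq:flat-directions}
 R^+(X,\cdot)=0\qquad\text{for every $X\in\calg_-$ and every $\kappa$.}
\end{equation}
The same statements hold with the signs exchanged.

Let $I\cong\mathrm{SL}(2,5)$ be the binary icosahedral subgroup of $\SU(2)$,
and let $\tau$ be an outer automorphism of $I$.  The representations $V_1$
and $V_{3/2}$ are irreducible under $I$.  Twisting by $\tau$ changes the sign
of $\sqrt5$ in the character table.  The character of $V_{3/2}$ is rational
and that of $V_1$ is not, so
\begin{equation}\label{eq:twist}
 V_{3/2}\circ\tau\cong V_{3/2},
 \qquad
 V_1\circ\tau\not\cong V_1
\end{equation}
as representations of $I$.  With $\Lambda=\Lambda_1\times\cdots\times\Lambda_r$,
define
\begin{equation*}
 \Gamma=\bigl\{\bigl((1,1,a,b),(1,\tau(a),1,b')\bigr):a\in I,\ b,b'\in\Lambda\bigr\}
 \subset C_+\times C_-.
\end{equation*}
By \eqref{eq:twist} and Lemma~\ref{lem:finite-groups}, the simple ideals of
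$\calg_+\oplus\calg_-$ are pairwise inequivalent irreducible $\Gamma$-modules.

\subsection{The kernel}

Consider the summand of \eqref{eq:peter-weyl} with
$V=V_{j_1}\otimes V_{j_2}\otimes V_{j_3}\otimes U_1'\otimes\cdots\otimes U_r'$
and $W=V_\ell$.  It is nonzero only if $V_\ell$ occurs in both
$V_{j_1}\otimes V_{j_2}\otimes\palg_+$ and
$V_{j_1}\otimes V_{j_3}\otimes\palg_-$.  In particular,
\begin{equation}\label{eq:spin-bound}
 \ell\leq j_1+j+1,
 \qquad\text{where } j=\min(j_2,j_3).
\end{equation}
By Theorem~\ref{thm:casimir}, the eigenvalue of $L_\kappa$ on this summand is
\begin{equation}\label{eq:eigenvalue}
 c(j_1)+\frac{c(j_2)+c(j_3)}{\kappa}-\frac{c(\ell)}{1+\kappa}+\sum_it_ic_i',
\end{equation}
where $c_i'$ is the Casimir eigenvalue of $U_i'$ for $Q_i$.

Let $\cE_\kappa$ be the summand with
$(j_1,j_2,j_3,\ell)=(0,\frac32,\frac32,\frac52)$ and $U_i'=U_i$.  The
representation $V_{5/2}$ occurs once in $V_{3/2}\otimes\qalg_\pm$ and does not
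occur in $V_{3/2}\otimes\calg_\pm$.  Hence the elements of $\cE_\kappa$ take
values in $\qalg_-\otimes\qalg_+$, and as a module for $C_+\times C_-$,
\begin{equation}\label{eq:module}
 \cE_\kappa\cong\Bigl(V_{3/2}^*\otimes\bigotimes_iU_i^*\Bigr)\boxtimes
 \Bigl(V_{3/2}\otimes\bigotimes_iU_i\Bigr).
\end{equation}
By \eqref{eq:twist} and Lemma~\ref{lem:finite-groups}, the $\Gamma$-invariants
of $\cE_\kappa$ form a line.  It is spanned by a real tensor $\gamma_\kappa$
depending smoothly on $\kappa$, and
\begin{equation*}
 L_\kappa\gamma_\kappa=\mu(\kappa)\gamma_\kappa,
 \qquad
 \mu(\kappa)=\frac{15}{2\kappa}-\frac{35}{4(1+\kappa)}+\sum_it_ic_i.
\end{equation*}
Note that $\mu'(\kappa)<0$ for $6\leq\kappa\leq7$.

We now fix the parameters so that $\mu(\kappa_0)=0$.  If $r=0$, we take
$\kappa_0=6$.  If $r\geq1$, we take a transcendental $\kappa_0\in(6,7)$, so
that the first two terms of $\mu(\kappa_0)$ have negative sum.  We then choose
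small $t_1,\ldots,t_{r-1}>0$ such that
\begin{equation}\label{eq:independent}
 1,\quad\kappa_0^{-1},\quad(1+\kappa_0)^{-1},\quad t_1,\ \ldots,\ t_{r-1}
\end{equation}
are linearly independent over $\Q$, and define $t_r>0$ by $\mu(\kappa_0)=0$.

\begin{proposition}\label{prop:kernel}
The $\Gamma$-invariant part of the kernel of $L_{\kappa_0}$ is spanned by
$\gamma_{\kappa_0}$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:eigenvalue} vanishes at $\kappa_0$ on a nonzero
summand.  We first claim that, for some $\vartheta\in\Q$,
\begin{equation}\label{eq:resonance}
 \bigl(c(j_1),\,c(j_2)+c(j_3),\,c(\ell),\,c_1',\ldots,c_r'\bigr)
 =\vartheta\,\bigl(0,\tfrac{15}2,\tfrac{35}4,c_1,\ldots,c_r\bigr).
\end{equation}
If $r\geq1$, this holds because $\mu(\kappa_0)=0$ is, up to a factor, the only
rational relation between $t_r$ and the numbers \eqref{eq:independent}.  If
$r=0$, it suffices to prove that $j_1=0$.  By \eqref{eq:spin-bound}, the
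eigenvalue multiplied by $21$ is at least
\begin{equation*}
\begin{split}
 21c(j_1)+7c(j)-3c(j_1+j+1)
 &=18j_1^2+12j_1-6+4j^2-(2+6j_1)j\\
 &\geq\tfrac14(63j_1^2+42j_1-25),
\end{split}
\end{equation*}
which is positive for $j_1\geq\frac12$.  This proves \eqref{eq:resonance}.

Thus $j_1=0$ and $6c(\ell)=7(c(j_2)+c(j_3))$.  By \eqref{eq:spin-bound}, we
have $14c(j)\leq6c(j+1)$, so $j\leq\frac32$ and $\ell\leq\frac52$.  Moreover,
$7$ divides the integer $4c(\ell)=2\ell(2\ell+2)$.  Hence $\ell=0$ or
$\ell=\frac52$.

If $\ell=0$, then $\vartheta=0$ and $V$ is trivial.  The summand consists of
the constant functions with values in $\calg_-\otimes\calg_+$.  It contains no
nonzero $\Gamma$-invariant, since $\calg_-$ and $\calg_+$ have no irreducible
constituent in common.  If $\ell=\frac52$, then $\vartheta=1$ and
$j=\frac32$.  Hence $j_2=j_3=\frac32$, and $U_i'=U_i$ by
Lemma~\ref{lem:finite-groups}.  The summand is $\cE_{\kappa_0}$.
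\end{proof}

\subsection{The bifurcating solitons}

We use the theorem of Crandall and Rabinowitz \cite[Theorem~1.7]{CR1971}.  Let
$\Phi(\kappa,\gamma)$ be a smooth map between Banach spaces, defined near
$(\kappa_0,0)$, with $\Phi(\kappa,0)=0$, and let
$L_\kappa=\partial_\gamma\Phi(\kappa,0)$.  Suppose that the kernel of
$L_{\kappa_0}$ is spanned by a vector $\gamma_0\neq0$, and that its range has
codimension one and does not contain
$\partial_\kappa L_\kappa|_{\kappa_0}\gamma_0$.  Then $\Phi$ has a continuous
curve of zeros $(\kappa(s),\gamma(s))$ with $\kappa(0)=\kappa_0$ and
$\gamma(s)=s\gamma_0+o(s)$.

\begin{proposition}\label{prop:bifurcation}
For small $s$, there are smooth steady solitons on $M$ with metric and torsion
\begin{equation*}
 \hat g_s=g_{\kappa(s)}+h_s,
 \qquad
 \hat H_s=H_{\kappa(s)}+d\beta_s,
\end{equation*}
such that $\kappa(s)\to\kappa_0$ and $(h_s-\beta_s)/s\to\gamma_{\kappa_0}$ in
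$C^{2,\alpha}$ as $s\to0$.
\end{proposition}

\begin{proof}
Fix $\alpha\in(0,1)$.  Write a small two-tensor as $\gamma=h-\beta$, with $h$
symmetric and $\beta$ skew.  Set $g=g_\kappa+h$ and $H=H_\kappa+d\beta$, and
define $f$ by $e^{-f}dV_g=e^{-f_\kappa}dV_{g_\kappa}$.  Let
\begin{equation*}
 \Phi(\kappa,\gamma)=2\cS(g,H,f)-\cP(\delta_1\gamma,\delta_2\gamma),
\end{equation*}
where $\cP$ is formed with $(g,H)$, while $\delta_1$ and $\delta_2$ are formed
with $(g_\kappa,H_\kappa,f_\kappa)$.  This is a smooth map from
$\Gamma$-invariant tensors of class $C^{2,\alpha}$ to $\Gamma$-invariant
tensors of class $C^{0,\alpha}$.  We have $\Phi(\kappa,0)=0$, and
$\partial_\gamma\Phi(\kappa,0)=L_\kappa$ by
Proposition~\ref{prop:linearization}.

By Proposition~\ref{prop:kernel} and self-adjointness, the kernel of
$L_{\kappa_0}$ on these spaces is spanned by $\gamma_{\kappa_0}$, and its
range is the orthogonal complement of $\gamma_{\kappa_0}$.  Differentiating
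$L_\kappa\gamma_\kappa=\mu(\kappa)\gamma_\kappa$ shows that
$\partial_\kappa L_\kappa|_{\kappa_0}\gamma_{\kappa_0}$ is congruent to
$\mu'(\kappa_0)\gamma_{\kappa_0}$ modulo the range.  Since
$\mu'(\kappa_0)\neq0$, the Crandall--Rabinowitz theorem applies.  The system
$\Phi=0$ is of second order and is elliptic at small $\gamma$, so the
resulting zeros are smooth.  They are steady solitons by
Lemma~\ref{lem:gauge}.
\end{proof}

It remains to compute the holonomy.  From now on, $\gamma=\gamma_{\kappa_0}$,
and $g$, $\nabla^\pm$ and $\mathcal Q_\pm$ refer to the soliton at $\kappa_0$.
Let $\dot R^+$ be the variation of the curvature operator of $\nabla^+$ in the
direction $\gamma$.

\begin{lemma}\label{lem:curvature-variation}
For $X\in\calg_-$, $Z\in\calg_+$ and arbitrary vector fields $Y$ and $U$,
\begin{equation}\label{eq:curvature-variation}
 2g(\dot R^+(X,Y)Z,U)=(\cL_X\cL_Z\gamma)(Y,U).
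\end{equation}
If $Z\neq0$, then $\cL_X\cL_Z\gamma\neq0$ for some $X\in\calg_-$.
\end{lemma}

\begin{proof}
Since $\nabla^+Z=0$ and $\nabla^-X=0$, equation \eqref{eq:transpose} gives
$\nabla^-_Z=\cL_Z$, $\nabla^+_X=\cL_X$ and $[X,Z]=0$.  Since $\gamma$ takes
values in $\qalg_-\otimes\qalg_+$, we have
$\gamma(\cdot,Z)=\gamma(X,\cdot)=0$.  Thus
\eqref{eq:connection-variation} reduces to
\begin{equation*}
 2g(A(Y,Z),U)=(\cL_Z\gamma)(Y,U),
\end{equation*}
and in particular $A(X,Z)=0$.  It follows that
$\dot R^+(X,Y)Z=[X,A(Y,Z)]-A([X,Y],Z)$.  As $X$ is a Killing field, this is
\eqref{eq:curvature-variation}.

By \eqref{eq:module}, no simple ideal of $\calg_+\oplus\calg_-$ annihilates a
nonzero element of $\cE_{\kappa_0}$.  Hence, if $\cL_X\cL_Z\gamma=0$ for all
$X\in\calg_-$, then $\cL_Z\gamma=0$.  The set of $Z\in\calg_+$ with
$\cL_Z\gamma=0$ is a $\Gamma$-submodule, and therefore a sum of simple ideals.
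By the same observation, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the solitons of Proposition~\ref{prop:bifurcation} have the
required properties for all small $s\neq0$.  The form $H_{\kappa_0}$ is
nonzero, since otherwise $\calg_+$ would give nonzero parallel one-forms on
the compact simply connected manifold $M$.  Hence $\hat H_s\neq0$.

Fix $o\in M$, and let $\halg_s\subset\so(T_oM,\hat g_s)$ be the holonomy
algebra of the connection $\nabla^+$ of $(\hat g_s,\hat H_s)$.  Suppose that
it is a proper subalgebra along a sequence of nonzero $s$ tending to $0$.
After passing to a subsequence, the $\halg_s$ converge in a Grassmannian to a
proper subalgebra $\halg\subset\so(T_oM,g)$.

Each $\halg_s$ contains the curvature operators at all points, transported to
$o$ along arbitrary paths.  In the limit, we obtain
$\so(\mathcal Q_+)\subset\halg$.  Write $T_oM=\mathcal Q_+\oplus\calg_+$.  As
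a module for $\so(\mathcal Q_+)\cong\so(3)$, the algebra $\halg$ then has the
form
\begin{equation*}
 \halg=\so(\mathcal Q_+)\oplus(\mathcal Q_+\wedge\mathfrak w)\oplus\mathfrak a,
 \qquad
 \mathfrak w\subset\calg_+,
 \qquad
 \mathfrak a\subset\so(\calg_+).
\end{equation*}
Since $\mathcal Q_+\wedge\calg_+$ generates $\so(T_oM)$, we have
$\mathfrak w\neq\calg_+$.  Choose a nonzero $Z\in\calg_+$ orthogonal to
$\mathfrak w$.  Every element of $\halg$ maps $Z$ into $\calg_+$.

Let $X\in\calg_-$.  By \eqref{eq:flat-directions}, which holds for every
$\kappa$, the curvature operator of $(\hat g_s,\hat H_s)$ on the pair $(X,Y)$
is $s\dot R^+(X,Y)+o(s)$.  Dividing by $s$ and passing to the limit, we see
that $\halg$ contains $\dot R^+(X,Y)$ at any point, transported to $o$ by
$\nabla^+$.  Since $Z$ and $\mathcal Q_+$ are parallel, it follows from
\eqref{eq:curvature-variation} that
\begin{equation*}
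 (\cL_X\cL_Z\gamma)(Y,U)=0
 \qquad\text{for all $Y\in TM$ and $U\in\mathcal Q_+$.}
\end{equation*}
The tensor $\cL_X\cL_Z\gamma$ belongs to $\cE_{\kappa_0}$, so it also vanishes
for $U\in\calg_+$.  Thus $\cL_X\cL_Z\gamma=0$ for every $X\in\calg_-$.  This
contradicts Lemma~\ref{lem:curvature-variation}.

Therefore $\operatorname{Hol}(\nabla^+)=\SO(n)$ for all small $s\neq0$.
Replacing $H$ by $-H$ transposes $\gamma$ and exchanges the two signs
throughout, so the same argument applies to $\nabla^-$.  Finally, the groups
$G_i$ have dimensions $3$, $8$ and $10$.  The possible values of $n$ are
therefore $6$, $9$, $12$ and all integers $n\geq14$.
\end{proof}

\begin{remark}
The potential $f$ is not claimed to be constant.  The argument also gives no
information about the case $H=0$, since the bifurcation parameter is a ratio
of scales fixed by the torsion.
\end{remark}

\section{Killing fields and the six-dimensional example}\label{sec:killing}

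On a compact Ricci-flat manifold, Killing fields are parallel by Bochner's
theorem.  The analogue for steady solitons turns generic holonomy into the
absence of symmetry.

\subsection{Killing fields}

\begin{proposition}\label{prop:killing}
Let $(M,g,H,f)$ be a steady soliton with $b_2(M)=0$.  Then every Killing field
of $g$ is the sum of a $\nabla^+$-parallel and a $\nabla^-$-parallel vector
field.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gauge}, the minimizer $f_0$ also solves \eqref{eq:soliton}.
Hence $\nabla^2(f-f_0)=0$, and we may assume that $f=f_0$.  Let $\phi$ be an
isometry isotopic to the identity, and write $\phi^*H=H+d\beta$.  Since $H$ is
coclosed for the measure $e^{-f}dV_g$,
\begin{equation*}
 \lambda(g,H)=\lambda(g,\phi^*H)\leq\mathcal F(g,H+d\beta,f)
 =\lambda(g,H)-\frac1{12}\int_M|d\beta|^2e^{-f}dV_g.
\end{equation*}
Thus $\phi^*H=H$, and $\phi^*f=f$ by uniqueness of the minimizer.

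A Killing field $U$ therefore satisfies $\dv_fU=0$ and $d\iota_UH=0$.  Since
$b_2(M)=0$, we can write $\iota_UH=d\eta$.  After adding an exact form to
$\eta$, we may assume that $\dv_f\eta=0$.  Set $\xi_1=U+\eta$ and
$\xi_2=U-\eta$.  By \eqref{eq:gauge}, we have $\cP(\xi_1,\xi_2)=0$, which
means that $\nabla^-\xi_2=-(\nabla^+\xi_1)^t$.  Integrating
\eqref{eq:divergence} with $X=\xi_2$ and $Y=\xi_1$ gives
\begin{equation*}
 \int_M|\nabla^+\xi_1|^2e^{-f}dV_g=0.
\end{equation*}
Hence $\nabla^+\xi_1=\nabla^-\xi_2=0$, and $U=\frac12(\xi_1+\xi_2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isometries}]
The manifold $M$ is a compact semisimple Lie group, so $b_2(M)=0$.  By
Theorem~\ref{thm:main}, neither Bismut connection has a nonzero parallel
vector field.  Proposition~\ref{prop:killing} shows that there are no nonzero
Killing fields.  The isometry group is a compact Lie group of dimension zero,
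and hence finite.
\end{proof}

\subsection{The choice of the bifurcation point}

The last example explains why the spin $\frac32$ and the twist $\tau$ were
used.

\begin{example}
Let $r=0$, so that $M=S^3\times S^3$.  For $(j_1,j_2,j_3,\ell)=(0,j,j,j+1)$,
the eigenvalue \eqref{eq:eigenvalue} is
\begin{equation*}
 (j+1)\Bigl(\frac{2j}{\kappa}-\frac{j+2}{1+\kappa}\Bigr).
\end{equation*}
It has a positive zero only for $j=\frac12$, $1$ and $\frac32$, namely at
$\kappa=\frac23$, $2$ and $6$.  The corresponding summand is the module
$V_j\boxtimes V_j$ of $\SU(2)\times\SU(2)$.

For $j=\frac12$, every real vector in this module has a stabilizer of positive
dimension.  For $j=1$, the module is isomorphic to the complexification of
$\calg_-\otimes\calg_+$, which lies in the kernel for every $\kappa$, so no
subgroup can separate the two.  For $j=\frac32$, the module is the space of
harmonic cubics on $\R^4$.  The group $\Gamma$ acts on $\R^4$ as the rotation
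group of the regular four-simplex, which preserves one harmonic cubic up to
scale and no harmonic quadratic.  The six-dimensional solitons of
Theorem~\ref{thm:main} bifurcate in the direction of this cubic.
\end{example}

\end{document}
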